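\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\spr}{spr}

\begin{document}
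\title[The clamped Bi-Laplacian on Lipschitz domains]{The clamped Bi-Laplacian on Lipschitz domains: unbounded solutions and the range of $L^p$-extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge9$ we construct a bounded Lipschitz domain, smooth except at one point, on which the clamped plate equation with a test function as right-hand side has a solution that blows up like a negative power. The associated semigroup does not extrapolate to $L^p$ for large $p$ and has no Gaussian bounds. In high dimensions the blow-up exponent exceeds $0.139\,d$, whereas no open set allows more than $0.147\,d$, and extrapolation fails for all $p\ge7.19$. In the opposite direction, we show that on every open set and in every dimension the semigroup is bounded and analytic on $L^p$ for $4/3<p<4$, with constants depending only on $p$. We also draw a consequence for Wentzell boundary conditions.
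\end{abstract}

\maketitle

\section{Introduction}

The heat semigroup acts on all $L^p$-spaces, however rough the underlying domain is. This follows from the Beurling--Deny criteria, which have no counterpart for operators of higher order (see \cite{LM99}). Denk, Kunze and Plo\ss\ \cite{DKP21} met this obstruction when studying the Bi-Laplacian $\Aa$ with Wentzell boundary conditions on a Lipschitz domain. By splitting the equation into two Neumann problems, they could still prove that the elements of $D(\Aa^\infty)$ are H\"older continuous in every dimension. They also showed that $\Aa$ converges to the Bi-Laplacian with Dirichlet, or clamped, boundary conditions when the coefficient $\gamma$ in their boundary condition tends to infinity. This limit operator admits no such splitting, and it is the subject of the present article.

For an open set $\Omega\subseteq\R^d$, let $A$ be the operator on $L^2(\Omega)$ associated to the form $\la\Delta u,\Delta v\ra$ on $H^2_0(\Omega)$, and let $T(t)=e^{-tA}$. There are two basic questions. The first is whether, for bounded $\Omega$ and $f\in C_c^\infty(\Omega)$, the solution $u=A^{-1}f$ of
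\begin{equation}\label{plate}
\Delta^2u=f\ \text{ in }\Omega,\qquad u\in H^2_0(\Omega),
\end{equation}
is bounded. The second is for which $p$ the semigroup \emph{extrapolates to $L^p$}, meaning that $\|T(t)f\|_p\le C\|f\|_p$ for $0<t\le1$ and $f\in L^2\cap L^p$.

By work of Maz'ya, $u$ is bounded on every bounded open set if $d\le7$; see \cite{Maz02} and the introduction of \cite{Li26}. In all dimensions, $u$ is bounded on smooth domains, on convex domains \cite{MM08} and on domains with conical points \cite{MP81}. The classical conical counterexample of Maz'ya and Nazarov \cite{MN86} concerns a different, anisotropic operator. For Lipschitz domains and $d\ge8$, Shen \cite{She06} proved decay estimates at the boundary, but these do not imply boundedness. Very recently, Li \cite{Li26} solved a problem of Maz'ya by constructing an unbounded solution for each $d\ge9$. Li's domain is a ball from which infinitely many small balls have been removed, so it is not Lipschitz, and the result gives no rate of growth.

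As to the second question, Davies \cite{Dav95} proved extrapolation for $|\frac1p-\frac12|\le\frac2d$ if $d>4$. This interval shrinks to the point $p=2$ as $d\to\infty$, and it cannot be enlarged within the class of fourth-order operators with measurable coefficients \cite{Dav97}. For the Bi-Laplacian itself, we know of no earlier example, Lipschitz or not, in which extrapolation fails for a finite $p>2$.

Our main result, Theorem~\ref{main}, states that for each $d\ge9$ there is a bounded \emph{Lipschitz} domain on which a solution of \eqref{plate} grows like $|x|^{-a}$, in the quadratic mean, at the boundary point $0$. Near this point the boundary is a graph which is invariant under one dilation, though not under all dilations. For large $d$ the exponent $a$ is within about five percent of the largest possible one (Proposition~\ref{upper}). If $p_d$ denotes the supremum of all $p$ such that $T$ extrapolates to $L^p$ on every bounded Lipschitz domain in $\R^d$, then Theorems~\ref{negative} and~\ref{positive} yield
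\[
4\le p_d<\infty\quad(d\ge9),\qquad \limsup_{d\to\infty}p_d\le\frac{9}{\log(7/2)}<7.19 .
\]
The lower bound holds on arbitrary open sets. We do not determine the exact value of $p_d$, and we do not treat the boundedness question for $d=8$.

Our starting point is the biharmonic potential $U$ of the unit sphere in $\R^n$, normalized to be $1$ on the sphere. It satisfies $U(0)=n/4$, which exceeds $2$ for $n\ge9$. This observation is the basis of \cite{Li26}, where one also finds the idea of approximating a simply supported surface (on which only $u$, not $\nabla u$, has to vanish) by thin clamped obstacles. To obtain a Lipschitz boundary and a power rate, we work with self-similar families of cylinders and treat all scales at once.

In Section~\ref{s.transfer} we express the growth of solutions through the spectral radius of a compact operator, which is stable under very weak perturbations of the obstacle. In Section~\ref{s.graph} we show that simply supported cylinders are limits of steep Lipschitz graphs. Section~\ref{s.explicit} contains explicit growing solutions for $d\ge10$. For $d=9$ an infinite cylinder just fails to amplify, but we show in Section~\ref{s.nine} that a half-cylinder does. The main theorem and its consequence for Wentzell boundary conditions follow in Section~\ref{s.main}. The concluding Section~\ref{s.Lp} deals with the semigroup.

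\section{Constraints and the transfer operator}\label{s.transfer}

In Sections~\ref{s.transfer}--\ref{s.nine} we assume $d\ge9$, put $n\coloneqq d-1$ and write $x=(x',x_d)\in\R^n\times\R$. We call $\{x'=0\}$ the \emph{axis}. Functions are complex-valued, $\la\cdot,\cdot\ra$ is the inner product of $L^2$, and elements of $H^2_0(\Omega)$ are extended by zero. We let $B_r$ be the open ball of radius $r$ about $0$ and put $B\coloneqq B_{1/2}$. The mean of $u$ over $B_r$ is $(u)_r$, and
\[
M(u,r)\coloneqq\Big(\frac1{|B_r|}\int_{B_r}|u|^2\dx x\Big)^{1/2}.
\]

Let $E$ be the completion of $C_c^\infty(\R^d)$ in the norm $\|u\|_E=\|\Delta u\|_2=\|\nabla^2u\|_2$. Hardy's inequality in the variable $x'$ gives
\begin{equation}\label{hardy}
\big\||x'|^{-2}u\big\|_2+\big\||x'|^{-1}\nabla u\big\|_2\le C\|u\|_E .
\end{equation}
Thus $E\subseteq H^2_{\rm loc}(\R^d)$, and each $u\in E$ is the limit in $E$ of functions $\eta_ju$, where the $\eta_j\in C_c^\infty(\R^d)$ vanish near the axis.

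The following notion covers both clamped and simply supported obstacles.

\begin{definition}
A \emph{constraint} is a closed subspace $X\subseteq E$ with $\eta X\subseteq X$ for all $\eta\in C_c^\infty(\R^d)$. A function $u\in H^2_{\rm loc}(V)$ is an \emph{$X$-solution} in the open set $V$ if $\eta u\in X$ for all $\eta\in C_c^\infty(V)$ and $\la\Delta u,\Delta v\ra=0$ for all $v\in X$ with compact support in $V$.
\end{definition}

For open $G\subseteq\R^d$, the closure $E(G)$ of $C_c^\infty(G)$ in $E$ is a constraint. Translates and dilates of constraints are constraints. Testing with $\eta^4u$ gives the usual Caccioppoli inequality for $X$-solutions in $V$,
\begin{equation}\label{cacc}
\|u\|_{H^2(V')}\le C\|u\|_{L^2(V)}\qquad(V'\Subset V),
\end{equation}
with $C$ independent of $X$.

Put $X^0\coloneqq X\cap H^2_0(B)$. Cutting off near $\partial B$ and using Hardy's inequality in $B$, we see that the elements of $X$ with compact support in $B$ are dense in $X^0$. Hence, with $P_Y$ denoting the orthogonal projection of $E$ onto $Y$,
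\[
\Pi_X\coloneqq P_X-P_{X^0}
\]
is the orthogonal projection onto the space of all $u\in X$ that are $X$-solutions in $B$.

We write $X_j\to X$ for convergence in the sense of Mosco \cite{Mos69}: every $u\in X$ is the limit of a sequence $u_j\in X_j$, and every weak limit of a subsequence of a sequence $u_j\in X_j$ lies in $X$. This implies $P_{X_j}\to P_X$ strongly. A decreasing sequence of closed subspaces converges to its intersection.

\begin{lemma}\label{compact}
Let $X_j\to X$ be constraints.
\begin{enumerate}[(i)]
\item If $f_j\rightharpoonup f$ in $E$, then $\Pi_{X_j}f_j\rightharpoonup\Pi_Xf$.
\item If $u_j$ is an $X_j$-solution in $V$ and $u_j\rightharpoonup u$ in $H^2_{\rm loc}(V)$, then $u$ is an $X$-solution in $V$ and $u_j\to u$ in $H^2_{\rm loc}(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in X$ has compact support in an open set $V$, then, multiplying by a cut-off function, we find $v_j\in X_j$ with $v_j\to v$ which are supported in a fixed compact subset of $V$.

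(i) For $V=B$ this remark shows that $X_j^0\to X^0$. So the self-adjoint operators $\Pi_{X_j}$ converge strongly to $\Pi_X$, and the claim follows.

(ii) For $\eta\in C_c^\infty(V)$ we have $\eta u_j\rightharpoonup\eta u$, whence $\eta u\in X$. Moreover, $\la\Delta u,\Delta v\ra=\lim\la\Delta u_j,\Delta v_j\ra=0$ for $v$ as above. Now test with $\eta u_j$ and $\eta u$, where $\eta\ge0$. As $u_j\to u$ in $H^1_{\rm loc}(V)$,
\[
\int\eta|\Delta u_j|^2=-\la\Delta u_j,2\nabla\eta\cdot\nabla u_j+u_j\Delta\eta\ra\longrightarrow-\la\Delta u,2\nabla\eta\cdot\nabla u+u\Delta\eta\ra=\int\eta|\Delta u|^2 .
\]
Hence $\Delta u_j\to\Delta u$ in $L^2_{\rm loc}(V)$, which gives convergence in $H^2_{\rm loc}(V)$.
\end{proof}

Fix $\rho\in(0,1)$ and a real function $\chi\in C_c^\infty(B_1\cap\rho^{-1}B)$ with $\chi=1$ on $B$. For $\rho\le\frac12$ we use the same $\chi$ for all $\rho$.

\begin{definition}
A constraint $X$ is \emph{$\rho$-invariant} if $u\mapsto u(\rho\,\cdot)$ maps $X$ onto itself. Its \emph{transfer operator} is
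\[
S_X\colon E\to E,\qquad S_Xu\coloneqq\chi\cdot(\Pi_Xu)(\rho\,\cdot),
\]
and $\spr(X)$ denotes the spectral radius of $S_X$.
\end{definition}

The function $S_Xu$ lies in $X$ and is an $X$-solution in $B$. Since $\chi(\rho\,\cdot)=1$ on $\supp\chi$, it follows that
\begin{equation}\label{iterate}
S_X^ku=\chi\cdot(\Pi_Xu)(\rho^k\cdot)\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{stable}
The operator $S_X$ is compact. If $X_j\to X$ are $\rho$-invariant constraints and $\spr(X)>\zeta>0$, then $\spr(X_j)>\zeta$ for all large $j$.
\end{proposition}

\begin{proof}
As $\rho\supp\chi\Subset B$, Lemma~\ref{compact} shows that $f_j\rightharpoonup f$ implies $S_{X_j}f_j\to S_Xf$. For $X_j=X$ this is compactness. In general it gives $(S_{X_j}-S_X)f_j\to0$ for every weakly convergent sequence, and likewise along subsequences. Thus $\|S_{X_j}-S_X\|\to0$. An isolated eigenvalue of finite multiplicity persists under small perturbations in norm \cite[Section~IV.3.5]{Kat95}.
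\end{proof}

We next show that an eigenvalue of the transfer operator is always seen by some solution of \eqref{plate}.

\begin{proposition}\label{growth}
Let $G$ be open with $\rho G=G$ and $\spr(E(G))>\zeta>1$. Let $\Omega$ be a bounded open set with $\Omega\cap B_3=G\cap B_3$. Then there are $0\le f\in C_c^\infty(\Omega\setminus\overline{B_1})$ and $c>0$ such that $u=A^{-1}f$ satisfies
\[
M(u,r)\ge c\,r^{-a}\quad(0<r\le1),\qquad\text{where } a=\frac{\log\zeta}{\log(1/\rho)} .
\]
\end{proposition}

\begin{proof}
Write $X=E(G)$ and $S=S_X$. Note that $X$ and $H^2_0(\Omega)$ have the same elements with compact support in $B_3$. Let $Se=ze$ with $e\ne0$ and $|z|>\zeta$, and let $P$ be the spectral projection of $S$ for $z$. Then $e\in\rg\Pi_X$ and $\chi\cdot e(\rho\,\cdot)=ze$. In particular, $e(\rho x)=ze(x)$ on $B$. Setting $\tilde e\coloneqq z^{-k}e(\rho^k\cdot)$ on $\rho^{-k}B$ therefore defines an $X$-solution in $\R^d$, and $\chi\tilde e=e$.

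The functional $\ell(v)\coloneqq\la P(\chi v),e\ra_E$ is bounded on $H^2_0(\Omega)$, so $\ell(v)=\la\Delta v,\Delta y\ra$ for some $y\in H^2_0(\Omega)$. Suppose that $\ell(A^{-1}f)=\la f,y\ra$ vanishes for all $f\in C_c^\infty(\Omega\setminus\overline{B_1})$. Then $\supp y\subseteq\overline{B_1}$, and so $y\in X$. If $\eta\in C_c^\infty(B_3)$ equals $1$ on $B_2$, then $\eta\tilde e\in H^2_0(\Omega)$ and
\[
\|e\|_E^2=\ell(\eta\tilde e)=\la\Delta\tilde e,\Delta y\ra=0,
\]
a contradiction. Hence there is such an $f$ for which $u=A^{-1}f$ satisfies $P(\chi u)\ne0$. Test functions are linear combinations of nonnegative ones, so we may take $f\ge0$.

The function $u$ is an $X$-solution in $B_1$, whence $\chi u\in\rg\Pi_X$. On the finite-dimensional space $\rg P$, the only eigenvalue of $S$ is $z$. Together with \eqref{iterate} and \eqref{cacc}, this gives
\[
c\,\zeta^k\le\|PS^k(\chi u)\|_E\le C\|\chi\cdot u(\rho^k\cdot)\|_E\le CM(u,\rho^k)\qquad(k\ge1).
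\]
For $\rho^k\le r\le\rho^{k-1}$ we have $M(u,r)\ge\rho^{d/2}M(u,\rho^k)$ and $\zeta^k\ge r^{-a}$.
\end{proof}

\section{From simply supported cylinders to Lipschitz graphs}\label{s.graph}

Let $\Sp$ be the unit sphere in $\R^n$ and $\sigma$ its normalized surface measure. A \emph{latitude} is a set $\Sp\cap\{x_1=c\}$ with $|c|<1$. Let $F$ be either $\Sp$ or a finite union of latitudes, and let $L\in\R\cup\{\infty\}$. We put
\[
X_\rho(F,L)\coloneqq\big\{u\in E\ \big|\ u\text{ has trace zero on }\rho^j\big(F\times(-\infty,L)\big)\text{ for all }j\in\Z\big\}.
\]
These manifolds have codimension one or two, so the traces exist, and $X_\rho(F,L)$ is a $\rho$-invariant constraint.

In codimension two there is no difference between simply supported and clamped obstacles. This is an instance of spectral synthesis (cf.\ \cite[Theorem~9.1.3]{AH96}), for which we give a direct argument.

\begin{lemma}\label{synthesis}
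Let $F$ be a finite union of latitudes, $L\in\R$, and
\[
\hat F\coloneqq\{0\}\cup\bigcup_{j\in\Z}\rho^jF,\qquad K\coloneqq\{x\mid x'\in\hat F,\ x_d\le L|x'|\}.
\]
Then $X_\rho(F,L)=E(\R^d\setminus K)$.
\end{lemma}

\begin{proof}
The set $K$ is closed, and the inclusion $\supseteq$ is clear. Let $u\in X_\rho(F,L)$. By \eqref{hardy} we may assume that $u$ has compact support away from the axis, so that only finitely many cylinders matter. After a small translation upwards, the trace of $u$ vanishes on $\rho^jF\times(-\infty,\rho^jL+\delta)$ for some $\delta>0$. By a partition of unity and local coordinates, it now suffices to treat a compactly supported $u\in H^2(\R^2_y\times\R^{d-2}_s)$ with trace zero on $\{y=0\}$. We have to approximate it by test functions which vanish near $\{y=0\}$.

Let $\vartheta\in C_c^\infty(\R^2)$ equal $1$ near $0$. Mollifying in $s$, we may assume $u\in C_c^\infty(\R^{d-2};H^2(\R^2))$. The mollifications $u_\eps$ in $y$ then satisfy $u_\eps(0,\cdot)\to0$ in $C^2$, because $H^2(\R^2)$ embeds into the bounded continuous functions. Passing to $u_\eps-\vartheta(y)u_\eps(0,s)$, we may thus assume that $u$ is a test function with $u(0,\cdot)=0$. Now the second derivatives of $\vartheta(y/\eps)u$ are $O(1/\eps)$ and are supported in a set of measure $O(\eps^2)$. Hence $(1-\vartheta(y/\eps))u\rightharpoonup u$ in $H^2$. This suffices, as closed subspaces are weakly closed.
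\end{proof}

\begin{proposition}\label{graph}
Suppose that $\spr(X_\rho(\Sp,L))>\zeta>0$ for some $L\in\R\cup\{\infty\}$. Then there is a Lipschitz function $\phi\colon\R^n\to\R$, smooth outside $0$ and with $\phi(\rho x')=\rho\phi(x')$, such that $G=\{x_d>\phi(x')\}$ satisfies $\spr(E(G))>\zeta$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{stable} three times. First, $X_\rho(\Sp,L)$ decreases to $X_\rho(\Sp,\infty)$ as $L\to\infty$. So we may assume that $L$ is finite.

Second, let $(c_i)$ be dense in $(-1,1)$, and let $F_i$ be the union of the latitudes given by $c_1,\dots,c_i$. The trace of $u\in E$ on $\rho^j\Sp\times\R$ is locally in $H^{3/2}$. Its traces on the slices $\{x_1=\rho^jc\}$ are those of $u$, and they depend continuously on $c$ in $L^2_{\rm loc}$. Therefore $X_\rho(F_i,L)$ decreases to $X_\rho(\Sp,L)$. We fix $F=F_i$ with $\spr(X_\rho(F,L))>\zeta$.

Third, with $\hat F$ and $K$ as in Lemma~\ref{synthesis}, let
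\[
\psi_m(x')\coloneqq L|x'|-m\dist(x',\hat F)\qquad(m\in\mathbb N).
\]
The quotient $\psi_m(x')/|x'|$ is a continuous function on the compact manifold $(\R^n\setminus\{0\})/\rho^{\Z}$. Approximating it uniformly, we find $\phi_m$, smooth outside $0$, with
\[
\phi_m(\rho x')=\rho\phi_m(x'),\qquad\psi_m(x')\le\phi_m(x')\le\psi_m(x')+|x'|/m .
\]
The gradient of $\phi_m$ is invariant under $x'\mapsto\rho x'$ and hence bounded, so $\phi_m$ is Lipschitz. The set $G_m=\{x_d>\phi_m(x')\}$ lies in $\R^d\setminus K$. It contains the open set $\{x_d>\psi_m(x')+|x'|/m\}$, and these sets increase to $\R^d\setminus K$. Thus every compact subset of $\R^d\setminus K$ lies in $G_m$ for large $m$. Consequently $E(G_m)\to E(\R^d\setminus K)=X_\rho(F,L)$, and we take $\phi=\phi_m$ with $m$ large.
\end{proof}

\section{Explicit solutions for concentric cylinders}\label{s.explicit}

On $\R^n$ consider the radial function
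\begin{equation}\label{U}
U(x')\coloneqq\begin{cases}\frac14\big(n-(n-4)|x'|^2\big),&|x'|\le1,\\[2pt]\frac14\big(n|x'|^{4-n}-(n-4)|x'|^{2-n}\big),&|x'|\ge1.\end{cases}
\end{equation}
It is biharmonic outside $\Sp$. On $\Sp$, both expressions have value $1$, and their first and second radial derivatives all equal $-(n-4)/2$. Hence $U\in C^2$, and $\Delta^2U$ is a multiple of $\sigma$. Since $U$ vanishes at infinity, it is a nonzero multiple of $\int_\Sp|x'-\xi|^{4-n}\dx\sigma(\xi)$.

\begin{proposition}\label{explicit}~
\begin{enumerate}[(i)]
\item If $d\ge10$, then $\spr(X_\rho(\Sp,\infty))>1$ for all small $\rho$.
\item If $d$ is large and $\rho=e^{-9/n}$, then $\spr(X_\rho(\Sp,\infty))>7/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=X_\rho(\Sp,\infty)$. For $1<\zeta<\rho^{-(n-4)/2}$, the series
\[
e(x)\coloneqq\sum_{j\in\Z}(-\zeta)^jU(\rho^{-j}x')
\]
converges locally in $C^2$ away from the axis, and $e(\rho x)=-\zeta e(x)$. Hence $|\nabla^ke|\le C|x'|^{-a-k}$ for $k\le2$, where $a=\log\zeta/\log(1/\rho)<(n-4)/2$. It follows that $e\in H^2_{\rm loc}(\R^d)$. Away from the axis, $\Delta^2e$ is a locally finite sum of nonzero multiples of the surface measures of the cylinders $\rho^j\Sp\times\R$. So $\chi e\neq0$, and $\la\Delta e,\Delta v\ra=0$ for all $v\in X$ with compact support away from the axis. By \eqref{hardy} this extends to all $v\in X$ with compact support.

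Suppose that $e=0$ for $|x'|=1$. Then $e$ vanishes on all the cylinders and is an $X$-solution in $\R^d$. Thus $S_X(\chi e)=-\zeta\chi e$ and $\spr(X)\ge\zeta$.

It remains to find such a $\zeta$. As a function of the radius, $U$ satisfies $U(1/s)=s^{n-4}U(s)$. Summing geometric series, we see that the value of $e$ for $|x'|=1$ is $1-\Psi(\zeta)$, where
\[
\Psi(\zeta)\coloneqq\Phi(1/\zeta)+\Phi(\zeta\rho^{n-4}),\qquad\Phi(y)\coloneqq\frac y{1+y}+\frac{(n-4)(1-\rho^2)}4\,\frac y{(1+y)(1+\rho^2y)} .
\]

(i) As $\rho\to0$, we have $\Psi(\zeta)\to n/(4+4\zeta)$. Since $n\ge9$, this limit is greater than $1$ for $\zeta=9/8$, and it is less than $1$ for $\zeta=n$. For small $\rho$, the equation $\Psi(\zeta)=1$ thus has a solution in $(9/8,n)$, and $n<\rho^{-(n-4)/2}$.

(ii) As $n\to\infty$, we have $\rho^{n-4}\to e^{-9}$ and
\[
\Phi(y)\to\Phi_\infty(y)\coloneqq\frac y{1+y}+\frac92\,\frac y{(1+y)^2}
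\]
uniformly on $[0,1]$. Now $\Phi_\infty(2/7)=1$, $\Phi_\infty(1/4)=0.92$ and $0<\Phi_\infty(y)<0.01$ for $0<y\le4e^{-9}$. For large $n$ we therefore have $\Psi(7/2)>1>\Psi(4)$, as well as $4<\rho^{-(n-4)/2}$.
\end{proof}

\section{Dimension nine}\label{s.nine}

Let now $d=9$. The solution $1-U(x')$ for a single infinite cylinder tends to $1$ away from the axis and equals exactly $-1$ on the axis. We will see that for a half-cylinder the corresponding solution takes values below $-1$ on the axis, and that these values are limits of eigenvalues of transfer operators as $\rho\to0$. We first show that an obstacle inside a thin tube is hardly felt at large scales.

\begin{lemma}\label{tube}
Let $X$ be a constraint, and let $u\in L^2(B_R)$ be an $X$-solution in $B_R$ which is biharmonic in $B_R\cap\{|x'|>1\}$. Then, with an absolute constant $C$ and for $1\le r\le s\le R$,
\[
M(u,r)\le CM(u,R),\qquad M\big(u-(u)_s,r\big)\le C\Big(\sqrt{\frac sR}+\frac1r\Big)M(u,R).
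\]
\end{lemma}

\begin{proof}
Write $M(r)=M(u,r)$ and $\omega(r)=M(u-(u)_r,r)$. Let $1\le r\le R$ and $v=u(r\,\cdot)$. By \eqref{cacc}, $\|v\|_{H^2(B)}\le CM(r)$. Let $b$ be biharmonic in $B$ with $v-b\in H^2_0(B)$, and let $y\in H^2_0(B)$ solve $\Delta^2y=v-b$, so that $\|y\|_{H^4(B)}\le C\|v-b\|_{L^2(B)}$. Fix $\vartheta\in C_c^\infty(\{|x'|<3\})$ with $\vartheta=1$ for $|x'|\le2$, and put $\vartheta_r=\vartheta(rx')$. Since $v$ is biharmonic where $|x'|>1/r$,
\[
\|v-b\|_{L^2(B)}^2=\la\Delta v,\Delta y\ra=\la\Delta v,\Delta(\vartheta_ry)\ra .
\]
Hardy's inequality in $\R^8$, applied to an $H^3$-extension of $y$, bounds $|x'|^{k-3}\nabla^ky$ in $L^2(B)$ for $k=0,1,2$. Hence $\|\Delta(\vartheta_ry)\|_2\le Cr^{-1}\|y\|_{H^3(B)}$, and so $\|v-b\|_{L^2(B)}\le Cr^{-1}M(r)$. The interior gradient estimate for $b-(u)_r$ now gives
\[
\omega(\tau r)\le C\tau\,\omega(r)+C_\tau r^{-1}M(r)\qquad(0<\tau\le\tfrac14).
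\]
Fix $\tau$ with $C\tau\le\sqrt\tau$ and put $r_k=\tau^kR$. As long as $r_k\ge1$, iteration yields
\begin{equation}\label{osc}
\omega(r_k)\le\tau^{k/2}M(R)+Cr_k^{-1}\max_{i<k}M(r_i).
\end{equation}
Since $|(u)_{r_{i+1}}-(u)_{r_i}|\le C\omega(r_i)$, summation gives
\[
M(r_k)\le C_1M(R)+C_1r_k^{-1}\max_{i<k}M(r_i)
\]
with some $C_1\ge1$. By induction, $M(r_k)\le2C_1M(R)$ if $k=0$ or $r_k\ge2C_1$. Every $r\in[1,R]$ lies below one of these radii and is comparable to it. This proves the first estimate. Inserting it into \eqref{osc}, we get $\omega(r)\le C(\sqrt{r/R}+1/r)M(R)$ for $1\le r\le R$. Summing over dyadic radii between $r$ and $s$ gives the second estimate.
\end{proof}

For $L\in\R$, let $Y_L$ be the constraint consisting of all $u\in E$ with trace zero on the single half-cylinder $\Sp\times(-\infty,L)$.

\begin{lemma}\label{limit}
There is exactly one $Y_L$-solution $W_L$ in $\R^9$ with $M(W_L-1,r)\to0$ as $r\to\infty$. If $|W_L(0)|>1$, then $\spr(X_\rho(\Sp,L))>1$ for all small $\rho$.
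\end{lemma}

\begin{proof}
Uniqueness follows from the first estimate of Lemma~\ref{tube} by letting $R\to\infty$.

Let $\rho_j\to0$ and $X_j=X_{\rho_j}(\Sp,L)$. Then $X_j\subseteq Y_L$, and each element of $Y_L$ with compact support away from the axis lies in $X_j$ for large $j$. Thus $X_j\to Y_L$. Let $f_j\rightharpoonup f$ in $E$. By Lemma~\ref{compact}, $u_j\coloneqq\Pi_{X_j}f_j$ converges weakly to $b\coloneqq\Pi_{Y_L}f$, which is biharmonic in $B$.

Lemma~\ref{tube} applies to $v_j\coloneqq u_j(\rho_j\cdot)$ with $R=1/(2\rho_j)$, and $M(v_j,R)=M(u_j,\frac12)$ is bounded. By \eqref{cacc} and Lemma~\ref{compact}, every subsequence of $(v_j)$ has a further subsequence which converges in $H^2_{\rm loc}(\R^9)$ to a $Y_L$-solution $v$. For $0<\delta<\frac12$, the second estimate of Lemma~\ref{tube} with $s=\delta/\rho_j$ reads
\[
M\big(v_j-(u_j)_\delta,r\big)\le C(\sqrt\delta+1/r)\qquad(1\le r\le\delta/\rho_j).
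\]
Letting first $j\to\infty$ and then $\delta\to0$, we obtain $M(v-b(0),r)\le C/r$.

For $f_j=f=\chi$ we have $b=\chi$, which proves that $W_L$ exists. In general, uniqueness gives $v=b(0)W_L$. Hence
\[
S_{X_j}f_j=\chi v_j\longrightarrow S_0f\coloneqq(\Pi_{Y_L}f)(0)\,\chi W_L\quad\text{in }E.
\]
As in Proposition~\ref{stable}, this means that $S_{X_j}\to S_0$ in norm. The rank one operator $S_0$ has the eigenvector $\chi W_L$ with eigenvalue $W_L(0)$, and the claim follows.
\end{proof}

\begin{proposition}\label{nine}
For $d=9$ there are $L\in\R$ and $\rho\in(0,1)$ with $\spr(X_\rho(\Sp,L))>1$.
\end{proposition}

\begin{proof}
By uniqueness, $W_0$ is real and invariant under rotations in $x'$, and $W_L(x)=W_0(x',x_d-L)$. In view of Lemma~\ref{limit}, it suffices to derive a contradiction from the assumption that $W_0(0,t)\ge-1$ for all $t\in\R$.

Let $W$ be the convolution of $W_0$, in the variable $x_d$, with a nonnegative mollifier $m$ supported in $(-1,1)$. We first represent $W$ as a potential. The distribution $\Delta^2W_0$ is invariant under rotations in $x'$ and annihilates the test functions that vanish on $\Sp\times\R$. With $\vartheta$ as in the proof of Lemma~\ref{tube}, it therefore takes the same value on a test function $\eta$ as on $\vartheta(x')\int_\Sp\eta(\xi,x_d)\dx\sigma(\xi)$. Consequently $\Delta^2W=\sigma\otimes q_0$, where
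\[
q_0(t)=\int\Delta W_0\;\Delta\big(\vartheta(x')m(t-x_d)\big)\dx x .
\]
Apply Lemma~\ref{tube} to the translates of $W_0$ along the axis and let $R\to\infty$. With \eqref{cacc} we see that the $H^2$-norm of $W_0$ on $(0,t)+B_4$ is bounded uniformly in $t$. So $q_0$ is bounded. The fundamental solution of $\Delta^2$ in $\R^9$ is a multiple of $|x|^{-5}$, and we claim that, for the corresponding multiple $q$ of $q_0$,
\begin{equation}\label{potential}
1-W(x)=\int_\R\int_\Sp|x-(\xi,s)|^{-5}\dx\sigma(\xi)\,q(s)\dx s .
\end{equation}
Indeed, the right-hand side is continuous and $O((1+|x'|)^{-4})$. The difference of the two sides is thus biharmonic in $\R^9$, and its quadratic means over $B_r$ tend to zero. By interior estimates it vanishes.

Fix $\xi_0\in\Sp$ and put $g(t)\coloneqq W(\xi_0,t)$ and $h(t)\coloneqq1+W(0,t)$. These functions are bounded, $g=0$ on $(-\infty,-1)$, and $h\ge0$ by assumption. As $W_0$ is biharmonic in $\{x_d>0\}$ and $M(W_0-1,r)\to0$, interior estimates show that $g(t)\to1$ and $h(t)\to2$ for $t\to+\infty$. By \eqref{potential},
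\[
2-h=k_0*q,\qquad1-g=k_1*q,
\]
where
\[
k_0(t)=(1+t^2)^{-5/2},\qquad k_1(t)=\int_\Sp\big(|\xi_0-\xi|^2+t^2\big)^{-5/2}\dx\sigma(\xi).
\]
Both kernels are positive, integrable and asymptotic to $|t|^{-5}$ at infinity. By \eqref{U} with $n=8$,
\[
\frac{\int k_0}{\int k_1}=\Big(\int_\Sp|\xi_0-\xi|^{-4}\dx\sigma(\xi)\Big)^{-1}=\frac{U(0)}{U(\xi_0)}=2 .
\]
The constants in the identity $k_1*(2-h)=k_0*(1-g)$ therefore cancel, and $k_1*h=k_0*g$. However, for $t\to-\infty$,
\begin{align*}
(k_0*g)(t)&=\int_{-1}^\infty k_0(t-s)g(s)\dx s=\frac{1+o(1)}{4t^4},\\
(k_1*h)(t)&\ge\int_0^\infty k_1(t-s)h(s)\dx s=\frac{2+o(1)}{4t^4}.
\end{align*}
This is the desired contradiction.
\end{proof}

\section{Unbounded solutions}\label{s.main}

We can now assemble the main result.

\begin{theorem}\label{main}
Let $d\ge9$. There are a bounded Lipschitz domain $\Omega\subseteq\R^d$, whose boundary is of class $C^\infty$ except at the point $0$, a function $0\le f\in C_c^\infty(\Omega)$ and constants $a,c>0$ such that the solution $u$ of \eqref{plate} satisfies
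\begin{equation}\label{blowup}
M(u,r)\ge c\,r^{-a}\qquad(0<r\le1).
\end{equation}
In particular, $u\notin L^p(\Omega)$ for $d/a\le p\le\infty$. For all sufficiently large $d$ one can take
\[
a=\tfrac19\log(7/2)\,(d-1)>0.139\,d .
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{explicit} and~\ref{nine}, there are $\rho$, $L$ and $\zeta>1$ with $\spr(X_\rho(\Sp,L))>\zeta$. For large $d$ we may take $\rho=e^{-9/(d-1)}$ and $\zeta=7/2$. Let $\phi$ and $G$ be as in Proposition~\ref{graph}. For large $H$, the set $\{|x'|<4,\ \phi(x')<x_d<H\}$ is a bounded Lipschitz domain. Rounding off its edges outside $B_3$, we obtain a domain $\Omega$ of the required regularity with $\Omega\cap B_3=G\cap B_3$. Proposition~\ref{growth} yields \eqref{blowup}. Finally, if $u\in L^{p}$ with $2\le p<\infty$, then $M(u,r)=o(r^{-d/p})$ by H\"older's inequality, which forces $p<d/a$.
\end{proof}

The exponent cannot be improved by much, even on arbitrary open sets. To see this, we use Maz'ya's method of power weights (cf.\ \cite{Maz02,She06}).

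\begin{proposition}\label{upper}
Let $d\ge5$, let $\Omega$ be bounded and open with $0\in\partial\Omega$, and let $f\in C_c^\infty(\Omega)$. If the solution of \eqref{plate} satisfies \eqref{blowup}, then $a\le\frac{2-\sqrt2}4(d-4)<0.147\,d$.
\end{proposition}

\begin{proof}
Put $\nu_k=k+\frac{d-4}2$ and let $0<b<\nu_0/\sqrt2$. For a spherical harmonic $Y$ of degree $k$,
\[
\Delta^2(r^{\mu-\nu_0}Y)=P_k(\mu)\,r^{\mu-\nu_0-4}Y,\qquad P_k(\mu)=(\nu_k^2-\mu^2)\big((\nu_k+2)^2-\mu^2\big).
\]
For $\mu=b+i\tau$, both factors have imaginary part $-2b\tau$ and real part at least $c_0+2b|\tau|$, where $c_0=\nu_0^2-2b^2>0$. Hence $\re P_k(\mu)\ge c_0^2$. Plancherel's theorem in the variable $\log r$ gives
\[
\re\int|x|^{-2b}\,\bar v\,\Delta^2v\dx x\ge c_0^2\int|x|^{-2b-4}|v|^2\dx x
\]
for $v\in C_c^\infty(\R^d\setminus\{0\})$. Since $2b+4<d$, a cut-off extends this to $v\in C_c^\infty(\R^d)$. We average over translations with a mollifier $\eta_\eps\ge0$ and put $w_\eps=\eta_\eps*|x|^{-2b}$. Then
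\[
\re\la\Delta v,\Delta(w_\eps v)\ra\ge c_0^2\int\big(\eta_\eps*|x|^{-2b-4}\big)|v|^2\dx x,
\]
and by density this holds for $v=u$. In that case the left-hand side is $\re\la f,w_\eps u\ra$, which stays bounded as $\eps\to0$. By Fatou's lemma, $|x|^{-b-2}u\in L^2$. So $M(u,r)\le Cr^{b-\nu_0}$, and we let $b\to\nu_0/\sqrt2$.
\end{proof}

Since $Au=f$ is a test function, the solution in Theorem~\ref{main} belongs to $D(A^\infty)$. The regularity theorem of \cite{DKP21} therefore has no analogue for clamped boundary conditions, and it has to degenerate in the limit $\gamma\to\infty$. To make this precise, let $\Delta_N$ be the Neumann Laplacian on $\Omega$. For a constant $\gamma\ge1$, let $\Aa_\gamma$ be the operator on $L^2(\Omega)\times L^2(\partial\Omega)$ associated to the quadratic form
\[
\|\Delta v\|_{L^2(\Omega)}^2+\gamma\|\tr v\|_{L^2(\partial\Omega)}^2\quad\text{on}\quad\{(v,\tr v)\mid v\in D(\Delta_N)\}.
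\]
It is invertible, and the elements of $D(\Aa_\gamma^\infty)$ are H\"older continuous \cite[Lemma~6.4 and Theorem~5.4]{DKP21}.

\begin{corollary}
Let $\Omega$, $f$ and $a$ be as in Theorem~\ref{main}, and let $(u_\gamma,\tr u_\gamma)=\Aa_\gamma^{-1}(f,0)$. Then each $u_\gamma$ is H\"older continuous, but $\|u_\gamma\|_p\to\infty$ as $\gamma\to\infty$ for every $p\ge d/a$.
\end{corollary}

\begin{proof}
The first claim holds because $(f,0)\in D(\Aa_\gamma^\infty)$. The forms increase with $\gamma$, so $(u_\gamma)$ is bounded in $L^2(\Omega)$. From $\|\Delta u_\gamma\|^2+\gamma\|\tr u_\gamma\|^2=\la f,u_\gamma\ra$ we see that it is bounded in $D(\Delta_N)$ and that $\tr u_\gamma\to0$. Any weak limit point $v$ thus satisfies $v\in D(\Delta_N)$, $\tr v=0$ and $\Delta^2v=f$. The extension of $v$ by zero has its Laplacian in $L^2(\R^d)$ and so lies in $H^2(\R^d)$. As $\Omega$ is Lipschitz, $v\in H^2_0(\Omega)$, that is, $v=u$. If $\|u_\gamma\|_p$ were bounded along a sequence $\gamma\to\infty$, we would get $u\in L^p(\Omega)$.
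\end{proof}

\section{Extrapolation to the $L^p$-scale}\label{s.Lp}

We begin with the negative result.

\begin{theorem}\label{negative}
Let $d\ge9$, and let $\Omega$ and $a$ be as in Theorem~\ref{main}. For $d/a<p\le\infty$, the semigroup $T$ extrapolates neither to $L^p$ nor to $L^{p'}$. In particular, it has no Gaussian upper bounds. For all sufficiently large $d$, this applies to every $p\ge7.19$.
\end{theorem}

\begin{proof}
By self-adjointness and interpolation it suffices to consider $L^p$ with $p<\infty$. Put $r=d/a$; then $2<r<p$, because $u\in L^2$. If $T$ extrapolates to $L^p$, then $R=(\lambda+A)^{-1}$ is bounded on $L^p$ for large $\lambda>0$. As $R$ is compact on $L^2$, it is compact on $L^r$ by interpolation \cite[Theorem~1.6.1]{Dav89}. The operator $1-\lambda R=AR$ is injective on $L^2\supseteq L^r$, and hence bijective on $L^r$. From $(1-\lambda R)u=Rf\in L^r$ we conclude that $u\in L^r$, contrary to Theorem~\ref{main}. For the last statement, note that $d/a\to9/\log(7/2)=7.184\ldots$
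\end{proof}

We now let $d\ge1$ and the open set $\Omega$ be arbitrary. In the spirit of Rubio de Francia \cite{RdF84}, we derive $L^p$-bounds from weighted $L^2$-bounds. The weights are built from powers of potentials, much as the weights of Coifman and Rochberg \cite{CR80} are powers of maximal functions. Let $J\coloneqq(1-\Delta)^{-1}$ on $\R^d$. This is convolution with a positive, radially decreasing kernel of integral one.

\begin{lemma}\label{weight}
Let $q>2$ and $\eps\coloneqq1-(q-1)^{-1/2}$. Let $g\ge0$ with $0\ne g^q\in C_c^\infty(\R^d)$, and put $w\coloneqq J\big((Jg^q)^{1/q}\big)$. Then $w$ is smooth and bounded together with its derivatives, and $\|w\|_q\le\|g\|_q$. For each $u\in H^2(\R^d)$ there is a number $N\ge\int g|u|^2$ such that $Q\coloneqq\la\Delta u,\Delta(wu)\ra$ satisfies
\[
\re Q\ge\frac\eps2N-\frac2\eps\int w|u|^2,\qquad|\im Q|\le2N+\int w|u|^2 .
\]
\end{lemma}

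\begin{proof}
Put $\theta=1/q$, $\kappa=1/(q-1)<1$, $h=Jg^q$ and $z=h^\theta$, so that $w=Jz$. Each derivative of $h$ is bounded by a multiple of $h$, since the same is true of the kernel of $J$ outside the unit ball. Hence $z$, $w$ and their derivatives are bounded. Also $\|w\|_q\le\|z\|_q=\|g\|_q$. By the inequality between arithmetic and geometric means,
\[
y\coloneqq(1-\Delta)z=\theta h^{\theta-1}g^q+(1-\theta)h^\theta+\frac{|\nabla z|^2}{\kappa z}\ge g+\frac{|\nabla z|^2}{\kappa z}.
\]
The Cauchy--Schwarz inequality gives $|\nabla w|^2/w\le J(|\nabla z|^2/z)\le\kappa Jy=\kappa z$. Altogether,
\begin{equation}\label{weights}
|\nabla w|^2\le\kappa wz,\qquad|\nabla z|^2\le\kappa zy,\qquad\Delta w=w-z,\qquad\Delta z=z-y .
\end{equation}
Define $n_0,n_1,n_2,m\ge0$ by
\[
n_2^2=\int w|\Delta u|^2,\quad n_1^2=\int z|\nabla u|^2,\quad n_0^2=\int y|u|^2,\quad m^2=\int w|u|^2,
\]
and let $N=n_0^2+n_1^2+n_2^2$. Expanding $\Delta(wu)$ and integrating $-z\bar u\Delta u$ by parts, we find
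\[
Q=n_2^2+n_1^2+2\int\Delta u\,\nabla w\cdot\nabla\bar u+\int w\bar u\,\Delta u+\int\bar u\,\nabla z\cdot\nabla u .
\]
By \eqref{weights}, the three integral terms are bounded in modulus by $2\sqrt\kappa\,n_2n_1$, $n_2m$ and $n_1n_0$. This gives the bound for $\im Q$. The real part of the last term is $\frac12n_0^2-\frac12\int z|u|^2$, and
\[
\int z|u|^2=m^2+2\re\int\bar u\,\nabla w\cdot\nabla u\le m^2+2n_1m .
\]
Since $\eps=1-\sqrt\kappa$, we obtain
\[
\re Q\ge\eps(n_2^2+n_1^2)+\tfrac12n_0^2-(n_2+n_1)m-\tfrac12m^2\ge\tfrac\eps2N-\tfrac2\eps m^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{positive}
Let $4/3<p<4$. There are $\delta,C>0$, depending only on $p$, such that for every $d\ge1$ and every open set $\Omega\subseteq\R^d$,
\begin{equation}\label{resolvent}
\|\lambda(\lambda+A)^{-1}f\|_p\le C\|f\|_p\qquad\big(\lambda\neq0,\ |\arg\lambda|\le\tfrac\pi2+\delta,\ f\in L^2\cap L^p\big).
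\end{equation}
Consequently, $T$ extrapolates to a bounded analytic $C_0$-semigroup on $L^p(\Omega)$. Its generator has maximal regularity.
\end{theorem}

\begin{proof}
The case $p=2$ is clear, and by duality we may assume $p>2$. Then $q\coloneqq p/(p-2)>2$. Let $g$, $w$ and $\eps$ be as in Lemma~\ref{weight}, and put $\delta=\eps/20$. Let $u=(\lambda+A)^{-1}f$ and $m^2=\int w|u|^2$. Testing with $wu\in H^2_0(\Omega)$ gives
\begin{equation}\label{tested}
\lambda m^2+Q=\la f,wu\ra .
\end{equation}
Choose $|\alpha|\le2\delta$ with $|\arg(e^{i\alpha}\lambda)|\le\frac\pi2-\delta$. As $|\tan\alpha|\le\eps/8$ and $\cos\alpha\ge\frac12$, Lemma~\ref{weight} yields
\[
\re(e^{i\alpha}Q)\ge\cos\alpha\,\big(\re Q-\tfrac\eps8|\im Q|\big)\ge\tfrac\eps8N-\tfrac3\eps m^2 .
\]
Suppose first that $|\lambda|=\lambda_0\coloneqq(1+3/\eps)/\sin\delta$. Multiplying \eqref{tested} by $e^{i\alpha}$ and taking real parts, we get $m^2+\frac\eps8N\le m\,(\int w|f|^2)^{1/2}$. Hence
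\begin{equation}\label{weighted}
\int g\,|\lambda(\lambda+A)^{-1}f|^2\le\frac{8\lambda_0^2}\eps\int w|f|^2 .
\end{equation}
Since $\Omega$ is arbitrary, a dilation gives \eqref{weighted} for all $\lambda$ in the sector, provided that $J$ is replaced by $(1-s^2\Delta)^{-1}$, $s^4=\lambda_0/|\lambda|$, in the definition of $w$. In each case $\int w|f|^2\le\|g\|_q\|f\|_p^2$. The admissible functions $g$ are dense in the positive cone of $L^q$, the dual of $L^{p/2}$. This proves \eqref{resolvent}. The usual contour integral shows that $T$ is bounded and analytic on $L^p$, and strong continuity follows by interpolation between $L^2$ and an exponent in $(p,4)$.

Finally, let $\mathcal M$ be the Hardy--Littlewood maximal operator. All the weights in \eqref{weighted} are dominated by $w^*=\mathcal M\big((\mathcal Mg^q)^{1/q}\big)$, which does not depend on $\lambda$ and satisfies $\|w^*\|_{q_1}\le C\|g\|_{q_1}$ for $q<q_1<\infty$. Summing \eqref{weighted} over finitely many pairs $(\lambda_k,f_k)$ and using duality, we obtain
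\[
\Big\|\Big(\sum_k|\lambda_k(\lambda_k+A)^{-1}f_k|^2\Big)^{1/2}\Big\|_{p_1}\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{p_1}\qquad(2<p_1<p).
\]
Thus $\lambda(\lambda+A)^{-1}$ is $R$-bounded on $L^{p_1}$ in a sector of half-angle greater than $\pi/2$. By Weis' theorem \cite[Theorem~4.2]{Wei01} this implies maximal regularity on $L^{p_1}$. As $p<4$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
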